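# A short proof of Debarre's Fulton–Hansen theorem for abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:V\to X$ be a morphism from a projective variety to a complex abelian variety, weakly unramified along a closed subvariety $S$. Debarre proved that the tangential variety $T(V,S)$ has dimension $\dim(f(V)-f(S))-1$. We prove this in a few lines from Stein factorization and Krull's principal ideal theorem. The proof uses no property of abelian varieties, works in every characteristic, and shows that every component of $T(V,S)$ has this dimension. We also give an independent short proof over $\mathbb C$, in which the maximum principle replaces Stein factorization.

## 1. The theorem

Varieties are irreducible and reduced over an algebraically closed field. Projective spaces parametrize lines, and $\dim\emptyset=-1$.

Let $X$ be an abelian variety, $V$ a projective variety, $f:V\to X$ a morphism, and $S\subset V$ a closed subvariety. No smoothness or normality is assumed of $V$ or $S$. Put

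$$Y=V\times S,\qquad p:Y\to X,\quad p(v,s)=f(v)-f(s),\qquad \Delta=\{(s,s):s\in S\}.$$

The morphism $f$ is *weakly unramified along $S$* if $\Delta$ is a connected component of $p^{-1}(0)=V\times_XS$, ignoring scheme structures.

Let $\epsilon:\tilde X\to X$ be the blow-up of the origin, with exceptional divisor $P=\mathbb P(T_0X)$. Let $\alpha:\tilde Y\to Y$ be the blow-up of the scheme $p^{-1}(0)$. There is a commutative diagram

$$
\begin{array}{ccc}
\tilde Y&\xrightarrow{\ \tilde p\ }&\tilde X\\
{\scriptstyle\alpha}\big\downarrow&&\big\downarrow{\scriptstyle\epsilon}\\
Y&\xrightarrow{\ p\ }&X.
\end{array}
\tag{1}
$$

The *tangential variety* is

$$T(V,S)=\tilde p\big(\alpha^{-1}(\Delta)\big)\subset P.$$

Over $\mathbb C$, it is the set of limiting directions of $f(v)-f(s)$ as $v\in V$ and $s\in S$ tend to a common point.

The following is the main result of [D2].

**Theorem 1** (Debarre [D2, Theorem 2.1], over $\mathbb C$). *If $f$ is weakly unramified along $S$, then*

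$$\dim T(V,S)=\dim\big(f(V)-f(S)\big)-1.$$

### Previous work

Theorem 1 is an analogue of the theorem of Fulton and Hansen [FH] on tangent and secant varieties in projective space. Zak [Z] had earlier published related results on tangencies in complex tori, which I know through the discussion in [D2, §2]. Theorem 1 implies the finiteness of the Gauss map of a smooth subvariety with finite stabilizer, and it gives bounds on the ampleness of normal bundles [D2, §§2–3]. It is used in [D3, §1.1] to characterize the smooth subvarieties with nef and big cotangent bundle.

When $\Delta$ is all of $p^{-1}(0)$, for example when $f$ is an embedding, $T(V,S)$ is the projectivized tangent cone of $f(V)-f(S)$ at $0$, whose dimension is classical. The substance of the theorem is that the single component $\Delta$ gives the full dimension even when the fibre has other components.

The only earlier proof of the full statement that I know is Debarre's. It has three parts.

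1. A lemma controls weak unramifiedness and the tangential variety when an auxiliary curve is added to $V$ [D2, Lemma 2.2].
2. An induction on codimension, adding one curve at a time, reduces to the case $f(V)-f(S)=X$.
3. In that case, one chooses a curve with a prescribed tangent direction and a condition on $\operatorname{Pic}^0$, and takes a ramified double cover of it. The connectedness theorem for abelian varieties [D1] then gives a contradiction if $T(V,S)\ne P$.

The connectedness theorem is itself proved using Stein factorization, purity of the branch locus, an inductive tangent space argument in characteristic zero, and the structure of étale covers of abelian varieties. See Proposition 4.1, Lemme 4.2 and Théorème 4.5 in the arXiv version of [D1].

### What is new

We remove all three parts. Of the ingredients just listed we keep only Stein factorization, which we apply once, to the blown-up map $\tilde p$. This proves a statement about arbitrary morphisms.

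**Theorem 2.** *Let $p:Y\to X$ be a morphism of projective varieties over an algebraically closed field of any characteristic. Let $x\in p(Y)$ be a closed point and let $\Delta$ be a connected component of $p^{-1}(x)$. Form diagram (1) by blowing up $x$ and the scheme $p^{-1}(x)$. Then*

$$T=\tilde p\big(\alpha^{-1}(\Delta)\big)$$

*has pure dimension $\dim p(Y)-1$.*

Theorem 1 is the case $Y=V\times S$, $p(v,s)=f(v)-f(s)$, $x=0$. Indeed, $V\times S$ is a projective variety, $p(Y)=f(V)-f(S)$, and the hypothesis on $\Delta$ is the definition of weak unramifiedness.

Section 2 contains the whole proof. Section 3 is independent of it and shows that over $\mathbb C$ no connectedness theorem of any kind is needed. The tools in both sections are classical. The contribution is the observation that they suffice.

## 2. Proof of Theorem 2

Besides the basic properties of blow-ups [H, II.7.13–7.16], we use two textbook facts.

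* **Stein factorization** [H, III.11.5]. A morphism of projective varieties factors as $h\circ g$, where $g$ is a surjection with connected fibres onto a projective variety and $h$ is finite.
* **Principal ideal theorem** [H, I.1.11A and Exercise I.1.8]. If a proper closed subset of a variety is locally defined by one equation, each of its irreducible components has codimension one.

*Proof.* Put $r=\dim p(Y)$. If $r=0$, then $p^{-1}(x)=Y$, so $\tilde Y$ and $T$ are empty, as required. Assume $r>0$. Then $\tilde Y$ is a projective variety and $\alpha$ is surjective. Take the Stein factorization

$$\tilde p:\ \tilde Y\xrightarrow{\ g\ }Z\xrightarrow{\ h\ }\tilde X.$$

Since $h$ is finite and both blow-ups are isomorphisms over $X\setminus\{x\}$, we have $\dim Z=r$.

Let $P=\epsilon^{-1}(x)$ and $D=h^{-1}(P)$. The exceptional divisor $P$ is locally defined by one equation, hence so is $D$. Also $D\ne Z$, because $p$ is not constant. Thus every irreducible component of $D$ has dimension $r-1$.

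As $\Delta$ is a connected component of $p^{-1}(x)$, we have a decomposition into disjoint closed sets

$$g^{-1}(D)=\alpha^{-1}\big(p^{-1}(x)\big)=E\sqcup E',\qquad E=\alpha^{-1}(\Delta)\ne\emptyset.$$

The fibres of $g$ are connected, so none meets both $E$ and $E'$. Since $g$ is closed and surjective,

$$D=g(E)\sqcup g(E')$$

is again a decomposition into disjoint closed sets. Hence $g(E)$ is a nonempty union of irreducible components of $D$, and has pure dimension $r-1$. As $h$ is finite, so does $T=h(g(E))$. ∎

**Remark 1.** The proof also locates $T$. The variety $\tilde p(\tilde Y)$ is the strict transform of $p(Y)$, so $h(D)=\tilde p(\tilde Y)\cap P$ is the projectivized tangent cone of $p(Y)$ at $x$. It has pure dimension $r-1$ and contains $T$. In particular, *$T(V,S)$ is a union of irreducible components of the projectivized tangent cone of $f(V)-f(S)$ at the origin.*

It need not be the whole cone. If $f$ is the normalization of a nodal curve in $X$ and $S$ is one point above a node, then $T(V,S)$ is one of the two tangent directions at that node.

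**Remark 2.** Completeness cannot be dropped from Theorem 2. The map $p:\mathbb A^2\to\mathbb A^2$, $p(u,v)=(u,u^2v)$, is dominant, and its fibre over $0$ is the reduced line $u=0$. The direction of $p(u,v)$ is $[1:uv]$, so $T$ is a single point.

## 3. A proof of Theorem 1 over $\mathbb C$ by the maximum principle

We now use the classical topology and the following standard facts. For (a) and (b) see [M, Chapters 2–3], and for (c) and (d) see [GR, Chapter 5].

* **(a)** A closed algebraic subset of $\mathbb P^{n-1}$ of dimension $m-1$ is disjoint from $\mathbb P(\ker\ell)$ for some linear map $\ell:\mathbb C^n\to\mathbb C^m$.
* **(b)** For a morphism $p:Y\to X$ of projective varieties, the points $y$ with $\dim p^{-1}(p(y))=\dim Y-\dim p(Y)$ are dense in $Y$.
* **(c)** On a complex space of pure dimension $N$, the common zero set of $m$ holomorphic functions has dimension at least $N-m$ at each of its points.
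* **(d)** A holomorphic function on a connected compact analytic set is constant.

*Proof.* Keep the notation of Section 1. As before, we may assume that $p$ is not constant. Put

$$T=T(V,S),\qquad N=\dim Y,\qquad r=\dim p(Y),\qquad m=\dim T+1.$$

Since $T$ is a proper closed subset of the $r$-dimensional variety $\tilde p(\tilde Y)$, we have $m\le r$. We must show that $r\le m$.

Use the exponential map to identify a neighbourhood of $0$ in $X$ with an open ball $B\subset T_0X=\mathbb C^n$. By (a), choose a linear map $\ell:\mathbb C^n\to\mathbb C^m$ with $\mathbb P(\ker\ell)\cap T=\emptyset$. Let

$$q=\ell\circ p:\ p^{-1}(B)\to\mathbb C^m.$$

*Step 1: there is a compact neighbourhood $K\subset p^{-1}(B)$ of $\Delta$ in which $q$ vanishes only on $\Delta$.*

Otherwise, as $\Delta$ is compact, there are points $y_i\notin\Delta$ with $q(y_i)=0$ that converge to a point of $\Delta$. Since $\Delta$ is open in $p^{-1}(0)$, we have $p(y_i)\neq0$ for large $i$. Lift the $y_i$ to the compact space $\tilde Y$. A subsequence of the lifts converges to a point $e\in\alpha^{-1}(\Delta)$. Along this subsequence, the directions $[p(y_i)]\in\mathbb P(\ker\ell)$ converge to $\tilde p(e)\in T$. This contradicts the choice of $\ell$.

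*Step 2: compare a fibre of $q$ with a fibre of $p$.*

The boundary $\partial K$ is compact and misses $\Delta$, so there is $\delta>0$ with $|q|\ge\delta$ on $\partial K$. The set of interior points of $K$ where $|q|<\delta$ is open and contains $\Delta$. By (b), it contains a point $y$ with $\dim p^{-1}(p(y))=N-r$.

The set $K\cap q^{-1}(q(y))$ is compact and misses $\partial K$. It is therefore a compact analytic subset of the interior of $K$. Let $F$ be its connected component through $y$. By (c), $\dim F\ge N-m$. By (d), the map $p:F\to B\subset\mathbb C^n$ is constant. Hence

$$N-m\le\dim F\le\dim p^{-1}(p(y))=N-r,$$

which gives $r\le m$. ∎

The two devices used here are familiar in complex analytic geometry: projecting along a subspace transverse to a tangent cone, and trapping nearby fibres in a neighbourhood of a compact fibre component.
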